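# A short proof of the Losev–Yu classification of Harish-Chandra modules over quantized nilpotent orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb O$ be a nilpotent orbit whose boundary has codimension at least 4. Losev and Yu classified the irreducible Harish-Chandra modules with full support over quantizations of $\mathbb C[\mathbb O]$, for linear groups and most classical covering groups. We give a short proof of their theorem. The Euler vector field quantizes each admissible vector bundle by an explicit gluing. The obstruction to extending the result over the boundary has nonzero degree and commutes with all local Hamiltonian symmetries, and this forces it to vanish. One orbit in $E_8$, previously treated by computer, is handled by the Cartan–Helgason argument.

## 1. The theorem

Let $G$ be a simply connected complex semisimple group with an involution $\sigma$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the eigenspace decomposition, put $\theta=-\sigma$, and identify $\mathfrak g^*$ with $\mathfrak g$. Let $K$ be a connected finite cover of the connected group $G^\sigma$. Fix a nilpotent orbit $\mathbb O$ with $\operatorname{codim}_{\overline{\mathbb O}}\partial\mathbb O\ge4$, and a $K$-orbit $Y=Ke\subset\mathbb O\cap\mathfrak p$.

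By [KR], the scheme-theoretic intersection of any nilpotent orbit with $\mathfrak p$ is smooth and Lagrangian, and its components are $K$-orbits. Each of its points $e$ lies in a *normal* $\mathfrak{sl}_2$-triple $(e,h,f)$, meaning $h\in\mathfrak k$ and $f\in\mathfrak p$. In particular $\partial Y$ has codimension at least 2 in $\overline Y$. So the sections of a vector bundle on $Y$ form a finitely generated $\mathbb C[\overline Y]$-module.

The filtered quantizations $\mathcal A_\lambda$ of $\mathbb C[\mathbb O]$ form an algebraic family indexed by
$$\lambda\in H^2(\mathbb O,\mathbb C)=\operatorname{Hom}(G_e,\mathbb C^\times)\otimes\mathbb C.$$
Each has a $G$-action and a unique quantum comoment map $U(\mathfrak g)\to\mathcal A_\lambda$ [Lo1, §§3, 5.3]. Let $J_\lambda$ be its kernel; $J_0$ is the unipotent ideal of $\mathbb O$. Let $A$ be either $\mathcal A_\lambda$ or its subalgebra $U(\mathfrak g)/J_\lambda$ with the induced filtration.

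Fix $\kappa\in(\mathfrak k^*)^K$. A *Harish-Chandra (HC) module* is a finitely generated $A$-module on which the operators $\xi_\kappa=\xi-\kappa(\xi)$, $\xi\in\mathfrak k$, integrate to a rational $K$-action. Such modules have finite length. Let $\mathrm{HC}_Y$ be the category of HC modules with associated variety in $\overline Y$, modulo those with associated variety in $\partial Y$.

Let $\rho_\omega$ be half the trace of $\mathfrak k_e$ on $T_e^*Y$. A $K$-equivariant vector bundle on $Y$ is *admissible* if $\mathfrak k_e$ acts on its fibre at $e$ by the scalar $\rho_\omega+\lambda-\kappa$. These are the equivariant twisted local systems of [LY]; for $\lambda=\kappa=0$ the twist is half-canonical. They form a semisimple category, since the unipotent radical of $K_e$ acts trivially.

For a $K$-stable good filtration on $M$, the bundle $\operatorname{gr}M|_Y$ will be shown to be admissible. Its class is independent of the filtration and is additive in $M$ [Vo, §2].

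**Theorem.**

1. *The category $\mathrm{HC}_Y$ is semisimple. The map $M\mapsto\operatorname{gr}M|_Y$ is an injection from the isomorphism classes of irreducible HC modules with associated variety $\overline Y$ to those of irreducible admissible bundles.*
2. *This map is a bijection, so that $\mathrm{HC}_Y$ is equivalent to the category of admissible bundles, in each of the following cases:*
   - (a) *$K\subset G$;*
   - (b) *$\mathfrak g$ has type $B$, $C$ or $D$;*
   - (c) *$\mathfrak g=\mathfrak{sl}_n$ and $\mathfrak k\ne\mathfrak{so}_n$;*
   - (d) *no slice has type $\chi$, and the involution is inner on each slice of type $a_2$ (see §5).*

Taking $\lambda=\kappa=0$ gives [LY, Theorem 1.3.1]. The statement also contains the general form [LY, Theorem 8.2.1].

### Previous work

Vogan proposed the correspondence and showed that it fails for $(\mathfrak{sl}_3,\mathrm{Spin}_3)$ [Vo]. Modules were constructed by Losev for complex groups [Lo3], and by Leung and Yu when $\partial\mathbb O$ has codimension at least 6 [LeY]. The theorem above is due to Losev and Yu [LY], and theirs is the only proof I know.

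Later, Davis and Mason-Brown studied the $K$-types and unitarity of the unipotent modules [DM]. Yu treated certain orbits whose universal covers have affinizations with singular locus of codimension at least 6 [Yu].

### What is new

The proof is new, in three places.

- **Quantization on $Y$ (§3).** One linear recursion replaces W-algebra restriction functors, jet bundles, and the existence and uniqueness theorems for quantizations of Lagrangian subvarieties.
- **Extension in codimension 2 (§5).** Losev and Yu build quantum slices and classify the HC modules over four types of them. We construct no module over any slice. We use only two commutation relations satisfied by the obstruction.
- **The orbit $A_4+A_3$ in $E_8$ (§7).** A parity argument replaces the `atlas` computation. No tables of real nilpotent orbits are needed anywhere.

From [LY] I keep the plan of quantizing on $Y$ and then extending, the use of finite covers of slices, and the use of a torus in the $E_7$ case. Both proofs rely on the classification of four-dimensional slices. No result of [LY] is used.

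## 2. Differential operators on $Y$

Let $\mathscr A$ be the $\hbar$-adically complete microlocalization to $\mathbb O$ of the Rees algebra $\bigoplus A_{\le i}\hbar^i$. It is the same for both choices of $A$, and $\mathscr A/\hbar=\mathcal O_{\mathbb O}$. The grading gives a derivation $\mathrm{eu}$ of $\mathscr A$. It lifts the Euler vector field and satisfies $\mathrm{eu}(\hbar)=\hbar$.

Let $I\subset\mathcal O_{\mathbb O}$ be the ideal of $Y$, and let $\mathscr I\subset\mathscr A$ be its preimage. Following Kashiwara and Schapira [KS, §7.1], put
$$\mathscr B=\bigcup_{k\ge0}\hbar^{-k}\mathscr I^k\subset\mathscr A[\hbar^{-1}],\qquad \mathscr D=\mathscr B/\hbar\mathscr B .$$

**Lemma 1.** *$\mathscr D$ is a sheaf of twisted differential operators on $Y$. For $f\in\mathscr I$, the operator $\hbar^{-1}f$ has symbol $\{f,\cdot\}|_Y$.*

*Proof.* Since $Y$ is Lagrangian, $[\mathscr I,\mathscr I]\subset\hbar\mathscr I$. So multiplication gives surjections
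$$S^kI\to\mathscr I^k/\hbar\mathscr I^{k-1}\to I^k .$$
The composite is bijective, because $I$ is locally generated by a regular sequence. Hence $\mathscr I^k\cap\hbar\mathscr A=\hbar\mathscr I^{k-1}$, and therefore $\mathscr B\cap\hbar^{-k}\mathscr A=\hbar^{-k}\mathscr I^k$.

It follows that the image $\mathscr D_k$ of $\hbar^{-k}\mathscr I^k$ in $\mathscr D$ is $\mathscr I^k/\mathscr I^{k+1}$. Thus $\mathscr D_k/\mathscr D_{k-1}=I^k/I^{k+1}$, which the Poisson bracket identifies with $S^kT_Y$. ∎

Each $\xi_\kappa$ lies in $\hbar^{-1}\mathscr I$, so it gives a section of $\mathscr D_1$. These sections and $\mathcal O_Y$ generate $\mathscr D$.

To identify the twist we use two standard properties of the parameter $\lambda$.

- The map $\theta$ lifts to an anti-automorphism of $\mathcal A_0$ compatible with the comoment map [Lo1, §3], [BPW, Proposition 3.2].
- For a character $\mu$ of $G_e$, the line bundle on $\mathbb O$ with fibre $\mu$ deforms to an $\mathscr A_{\lambda+\mu}$–$\mathscr A_\lambda$-bimodule, on which $l\mapsto\xi l-l\xi$ lifts the action of $\xi\in\mathfrak g$. This is [BPW, Proposition 5.2], whose proof uses the vanishing of $H^1$ and $H^2$ of the structure sheaf, valid on $\mathbb O$. It fixes the sign of $\lambda$ and is needed only for $\lambda\neq0$.

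**Lemma 2.** *An equivariant bundle on $Y$ is admissible if and only if its $\mathfrak k$-action extends, through $\xi\mapsto\xi_\kappa$, to a $\mathscr D$-module structure.*

*Proof.* For $\xi\in\mathfrak k_e$, the value of $\xi_\kappa$ in the fibre of $\mathscr D_1$ at $e$ is a scalar $c(\xi)$. Thus $\mathscr D_1$ is the quotient of $\mathcal O_Y\otimes(\mathbb C\oplus\mathfrak k)$ by the homogeneous subbundle with fibre $\{\xi-c(\xi):\xi\in\mathfrak k_e\}$. So the action extends exactly when $\mathfrak k_e$ acts on the fibre by $c$. We must show $c=\rho_\omega+\lambda-\kappa$, and we may assume $\kappa=0$.

First let $\lambda=0$. Then $\theta$ induces an anti-automorphism of $\mathscr D$ that is $1$ on $\mathcal O_Y$ and $-1$ on $\mathfrak k$. Let $\xi_i\in\mathfrak k$ lift a basis of $\mathfrak k/\mathfrak k_e$. Near $e$ write $\xi=a_0+\sum a_i\xi_i$, so that $a_0(e)=c(\xi)$ and $a_i(e)=0$ for $i>0$. Applying $\theta$ and adding gives $2a_0=\sum\{\xi_i,a_i\}$. At $e$ the right side is the trace of $\xi$ on $T_e^*Y$. Hence $c=\rho_\omega$.

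In general, a local generator $l$ of the bimodule above defines a local isomorphism $\phi:\mathscr A_\lambda\to\mathscr A_{\lambda+\mu}$ by $la=\phi(a)l$. For $\xi\in\mathfrak k_e$, the difference $\xi-\phi(\xi)$ reduces to a function with value $\mu(\xi)$ at $e$. So $c_{\lambda+\mu}=c_\lambda+\mu$. Since $c_\lambda$ is polynomial in $\lambda$, we get $c_\lambda=c_0+\lambda$. ∎

**Lemma 3.**

1. *Every $\mathscr D$-submodule of an admissible bundle is $K$-stable. Every extension of $\mathscr D$-modules between admissible bundles splits.*
2. *There is a $K$-invariant section $\epsilon$ of $\mathscr D_1$ with $[\epsilon,\cdot]=\mathrm{eu}$ on $\mathscr D$.*

*Proof.* (1) The first claim holds because $K$ is connected. Extensions are classified by $H^1_{dR}(Y,\mathcal E^*\otimes\mathcal F)$, and this flat bundle becomes trivial on the finite cover $K/K_e^\circ$. So it suffices to show that $H^1(K/K_e^\circ,\mathbb C)=0$.

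This space is spanned by the characters of $K$ that are trivial on $K_e^\circ$. A power of such a character is a unit of $\mathbb C[Y]$. That ring is a graded domain finite over $\mathbb C[\overline Y]$, so its units are constant.

(2) Take a normal triple $(e,h,f)$. The group $K_e$ fixes $h$ modulo the Lie algebra of its unipotent radical, and $c$ vanishes on that Lie algebra. So the value of $-\frac12h_\kappa$ at $e$ extends to a $K$-invariant section $\epsilon$ of $\mathscr D_1$. Its symbol agrees with the Euler field at $e$, hence everywhere. The derivation $\mathrm{eu}-[\epsilon,\cdot]$ therefore kills $\mathcal O_Y$ and every $\xi_\kappa$, so it is zero. ∎

## 3. Quantization on $Y$, and part (1)

We use the following fact, proved by solving order by order.

> **(†)** Let $L$ be $\hbar$-adically complete and separated. Let $\delta$ be a $\mathbb C$-linear operator that preserves each $\hbar^kL$ and acts on $\hbar^kL/\hbar^{k+1}L$ by $k$. Then each element of $L/\hbar L$ has a unique lift killed by $\delta$.

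Let $\widehat{\mathscr B}$ be the $\hbar$-adic completion of $\mathscr B$. On an affine open subset of $Y$, let $u,v\in\widehat{\mathscr B}$ be lifts of $\epsilon$. By Lemma 3(2), (†) applies to the operator
$$\delta_{uv}(b)=\mathrm{eu}(b)-ub+bv .$$
For three lifts we have $\ker\delta_{uv}\cdot\ker\delta_{vw}\subset\ker\delta_{uw}$. So lifting to $\ker\delta_{uu}$ is an algebra homomorphism $s_u:\mathscr D\to\widehat{\mathscr B}$, and it identifies $\widehat{\mathscr B}$ locally with $\mathscr D[[\hbar]]$. Let $g_{uv}\in\ker\delta_{uv}$ be the lift of $1$. Uniqueness in (†) gives
$$g_{uv}g_{vw}=g_{uw},\qquad s_u(D)g_{uv}=g_{uv}s_v(D).$$

Given a $\mathscr D$-module $\mathcal E$, glue the local modules $\widehat{\mathscr B}\,\widehat\otimes_{s_u}\mathcal E\cong\mathcal E[[\hbar]]$ by the maps $b\otimes m\mapsto bg_{uv}\otimes m$. The result is a complete, $\hbar$-torsion-free $\widehat{\mathscr B}$-module $\mathcal E_\hbar$ with $\mathcal E_\hbar/\hbar=\mathcal E$. The formula
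$$\mathrm{eu}(b\otimes m)=(\mathrm{eu}(b)+bu)\otimes m$$
respects the gluing. It defines an operator on $\mathcal E_\hbar$ that satisfies the Leibniz rule and reduces to $\epsilon$ modulo $\hbar$.

### The modules $M_{\mathcal E}$

Let $\mathcal E$ be irreducible and admissible, and put $N=H^0(Y,\mathcal E)$. The operator $\epsilon$ commutes with $K$, and $K$ has finite multiplicities in $N$. So $N$ is the sum of the generalized eigenspaces of $\epsilon$. Grade it by the integer part of the real part of the eigenvalue. Then $N$ is a finitely generated graded $\mathbb C[\mathfrak g]$-module. In particular its grading is bounded below, with finite-dimensional pieces.

Let $R_{\mathcal E}\subset H^0(Y,\mathcal E_\hbar)$ be the span of the generalized eigenvectors of $\mathrm{eu}$, graded in the same way. Then $R_{\mathcal E}/(\hbar-1)$ is an $A$-module with a good filtration, whose associated graded module is $R_{\mathcal E}/\hbar\subset N$. The $\xi_\kappa$ act on it locally finitely, with composition factors that are $K$-modules.

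Let $M_{\mathcal E}$ be the sum of its simple $\mathfrak k$-submodules. This is an $A$-submodule, since $A$ is a rational $K$-module. So $M_{\mathcal E}$ is a HC module, and it is nonzero whenever $R_{\mathcal E}\ne0$.

If $0\ne M\subset M_{\mathcal E}$ is a submodule, then $\operatorname{gr}M$ is a nonzero $K$-stable submodule of $N$. Since $\mathcal E$ is irreducible,
$$\operatorname{gr}M|_Y=\mathcal E. \tag{1}$$
By additivity, a nonzero $M_{\mathcal E}$ is simple in $\mathrm{HC}_Y$ and has a unique irreducible submodule. Also, every function vanishing on $Y$ kills $\operatorname{gr}M_{\mathcal E}$, so these modules satisfy the extra condition on filtrations imposed in [LY].

**Proposition 4.** *Let $M$ be a HC module. Then $\operatorname{gr}M|_Y$ is admissible. Moreover, $M$ has a map to a finite direct sum of modules $M_{\mathcal E}$ whose kernel has associated variety disjoint from $Y$.*

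*Proof.* Let $\mathscr M$ be the microlocalized Rees module of $M$, restricted to $Y$. Near $Y$, the ideal $I$ is generated by $\mathfrak k$, and $\mathfrak k$ kills $\operatorname{gr}M$. So $\mathscr I\mathscr M\subset\hbar\mathscr M$, and $\widehat{\mathscr B}$ acts on $\mathscr M$. By Lemma 2, $\mathscr M/\hbar=\operatorname{gr}M|_Y$ is admissible.

The operator $\mathrm{eu}-\epsilon$ on $\mathscr M/\hbar$ is $\mathscr D$-linear, so it satisfies a polynomial equation. Hence $\mathscr M$ is locally the product of the generalized eigenspaces $\Psi_z$, $z\in\mathbb C$, of $\mathrm{eu}-u$. Each is a $\mathscr D$-module through $s_u$. Since
$$(\mathrm{eu}-u)g_{uv}=g_{uv}(\mathrm{eu}-v),$$
the $g_{uv}$ glue these eigenspaces to $\mathscr D$-modules $\Psi_z$ on $Y$. The quotient $\Psi_z/\hbar\Psi_{z-1}$ is the generalized $z$-eigenspace in $\mathscr M/\hbar$. By Lemma 3(1), each $\Psi_z$ is therefore a finite sum of irreducible admissible bundles.

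Among the eigenvalues on $\mathscr M/\hbar$, choose the largest one $z_i$ in each class modulo $\mathbb Z$. The maps $b\otimes m\mapsto bm$ respect the gluing and give an embedding
$$\bigoplus_i(\Psi_{z_i})_\hbar\hookrightarrow\mathscr M .$$
Its image is locally $\prod_{i,\,k\ge0}\Psi_{z_i+k}$, which contains $\hbar^n\mathscr M$ for some $n$. On each summand, the two operators $\mathrm{eu}$ commute and differ by $z_i$ plus a nilpotent operator.

Multiplication by $\hbar^n$ thus maps the Rees module of $M$ to a finite sum of modules $R_{\mathcal E}$, and this map is graded up to shifts. Its kernel has zero microlocalization on $Y$. Now set $\hbar=1$, which is exact on graded modules. The image of $M$ is $\mathfrak k$-semisimple, so it lies in the sum of the $M_{\mathcal E}$. ∎

Thus every object of $\mathrm{HC}_Y$ embeds in a semisimple object. An irreducible $M$ with associated variety $\overline Y$ is the unique irreducible submodule of some $M_{\mathcal E}$, and $\mathcal E=\operatorname{gr}M|_Y$ by (1). This proves part (1) of the theorem.

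For part (2) it remains to show that $M_{\mathcal E}\neq0$ for every irreducible admissible $\mathcal E$.

## 4. Reduction to codimension 2

Put $\mathcal E_r=\mathcal E_\hbar/\hbar^r$. The exact sequences
$$0\to\mathcal E\xrightarrow{\hbar^r}\mathcal E_{r+1}\to\mathcal E_r\to0 \tag{2}$$
have connecting maps $\beta_r:H^0(Y,\mathcal E_r)\to H^1(Y,\mathcal E)$. Their images $B_r$ are $\mathbb C[\mathfrak g]$-submodules. The next argument is the usual one for extension in codimension 3; compare [Lo3, LeY].

**Proposition 5.** *Suppose every $B_r$ has zero stalk at all points of all codimension 2 orbits in $\overline Y$. Then $M_{\mathcal E}\ne0$.*

*Proof.* Let $N_r$ be the image of $H^0(Y,\mathcal E_r)$ in $N$. Since $\beta_r\circ\hbar=\beta_{r-1}$, the $B_r$ increase, and
$$N_r/N_{r+1}\cong B_r/B_{r-1}\qquad(N_1=N,\ B_0=0).$$

Let $W\subset\overline Y$ be the union of the orbits of codimension at least 3. We have $H^0_{\partial Y}(N)=H^1_{\partial Y}(N)=0$ and $H^2_{\partial Y}(N)=H^1(Y,\mathcal E)$. So the largest submodule of $H^1(Y,\mathcal E)$ supported on $W$ is $H^2_W(N)$. By hypothesis it contains every $B_r$.

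Grothendieck's finiteness theorem [Gr] says that $H^2_W(N)$ is finitely generated provided
$$\operatorname{depth}N_x+\operatorname{codim}\bigl(W\cap\overline{\{x\}},\overline{\{x\}}\bigr)\ge3$$
for all scheme points $x\in\overline Y\setminus W$. For $x\in Y$ this holds because $N_x$ is free and $W$ has codimension at least 3. For $x\in\partial Y\setminus W$ it holds because the depth is at least 2.

Hence the $B_r$ stabilize, and so do the $N_r$. The stable value is nonzero, since $N/N_r$ is supported on $W$. Choose a nonzero generalized eigenvector in it, with eigenvalue $z$. The generalized $z$-eigenspaces of $\mathrm{eu}$ in $H^0(Y,\mathcal E_r)$ are finite-dimensional. Since the grading of $N$ is bounded below, their transition maps are injective for large $r$, hence eventually bijective. So the chosen vector lifts to $R_{\mathcal E}$. ∎

## 5. The obstruction in codimension 2

Let $Ke'\subset\overline Y$ have codimension 2. Then $Ge'$ is a minimal degeneration of $\mathbb O$ of codimension 4. Choose a normal triple $(e',h',f')$, and let $Q$ be the identity component of its centralizer in $G$. Put $S=e'+\mathfrak g^{f'}$ and $V=[\mathfrak g,e']$. The Kazhdan grading is given by $2\,\mathrm{eu}+\{h',\cdot\}$.

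A *slice* is a component $\Sigma$ of the normalization of $S\cap\overline{\mathbb O}$ that meets $Y$. It is a $\theta$-stable four-dimensional cone, and $\Sigma\setminus0$ is a component of $S\cap\mathbb O$. It comes from a single $\sigma$-stable simple factor of $\mathfrak g$.

Write $a_2$ for the minimal orbit closure in $\mathfrak{sl}_3^*$, with linear functions in degree 2. By [KP1, KP2], [FJLS1, Theorem 1.2 and Proposition 3.3] and [FJLS2, §3.1], one of the following holds.

- **(S1)** $\Sigma$ is the quotient of a smooth cone $\widetilde\Sigma$ by a finite group acting freely off the vertex. This covers the singularities $c_2$, $m'$ and $\tau$. It is the only case in types $B$, $C$, $D$.
- **(S2)** *Type $a_2$.* The moment map of a simple factor $\mathfrak{sl}_3\subset\mathfrak q$ identifies $\Sigma$ with $a_2$. Put $\widetilde\Sigma=\Sigma$. This is the only case in type $A$. There the degeneration is $(k+1,k,k-1)\to(k,k,k)$, the factor acts on the three Jordan blocks of size $k$, and the slice is $e'+a_2$.
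- **(S3)** The degeneration is $(A_4+A_1,\ A_3+A_2+A_1)$ in $E_7$. Here $\Sigma=\widetilde\Sigma/S_2$ with $\widetilde\Sigma\cong a_2$ as a graded variety, and the isomorphism can be chosen Poisson [Na, Theorem 3.1]. The group $Q$ has type $A_1$ and acts on $\widetilde\Sigma$ through a copy of $SO_3$ in $PGL_3$.
- **(S4)** *Type $\chi$.* The orbit is $A_4+A_3$ in $E_8$.

In the first three cases, $\widetilde\Sigma\setminus0$ is the universal cover of $\Sigma\setminus0$. Call the closure $C$ of a connected component of the preimage of $Y$ in $\widetilde\Sigma\setminus0$ a *branch*.

Some lift of $\theta$ to $\widetilde\Sigma$ fixes $C$ pointwise. This lift is an anti-Poisson involution, and $C$ is a component of its fixed locus. If $\widetilde\Sigma=a_2$, the lift is graded, so it equals $-\sigma'$ for an involution $\sigma'$ of $\mathfrak{sl}_3$. There are thus three kinds of branch.

- **Smooth:** $\widetilde\Sigma$ and $C$ are smooth.
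- **Inner:** $\mathfrak{sl}_3^{\sigma'}=\mathfrak{gl}_2$, and $C$ is a plane on which the centre of $\mathfrak{gl}_2$ acts by a nonzero character.
- **Outer:** $\mathfrak{sl}_3^{\sigma'}=\mathfrak{so}_3$, and $C=\mathbb C^2/\mu_4$ is the cone of fourth powers in $S^4\mathbb C^2$.

In each case $C$ is normal.

Let $H$ be the preimage of $Q^\sigma$ in $K$. For an outer branch, $H$ acts on $\widetilde\Sigma$ through $PGL_3^{\sigma'}=SO_3$. Consider the following condition.

> **(∗)** $H$ contains a torus $T$ that maps isomorphically onto a maximal torus of $SO_3$, and an element that inverts $T$.

**Proposition 6.** *Suppose no slice at $e'$ has type $\chi$, and (∗) holds for each outer branch. Then every $B_r$ has zero stalk at $e'$.*

*Proof.* **Step 1: pass to one branch.** We use the equivariant formal Darboux–Weinstein theorem; see [Ka, Theorem 2.3] and [Lo2, §§2, 6.1]. It identifies the formal neighbourhood of $e'$ in $\mathfrak g$ with that of $(e',0)$ in $S\times V$. The identification is Poisson, is the identity on $S$, and respects $Q$, $\theta$ and the Kazhdan grading.

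Let $X$ and $\overline Z\subset X$ be the spectra of the completed local rings of $\widetilde\Sigma\times V$ and $C\times V^\theta$ at the origin. Removing $0\times V$ gives open subschemes $X^\circ$ and $Z$. The map $p:X^\circ\to\mathbb O$ is composed of a finite étale cover and a completion. So it is flat, and vector fields lift along it canonically.

As the slice and the branch vary, the schemes $Z$ form a finite étale cover of $Y\times_{\mathfrak g}\operatorname{Spec}\widehat{\mathcal O}_{\mathfrak g,e'}$. By flat base change and the trace map, the stalk of $H^1(Y,\mathcal E)$ at $e'$ embeds in $\bigoplus_ZH^1(Z,\mathcal E')$, where $\mathcal E'=p^*\mathcal E|_Z$.

Locally, $\mathscr A$ is $\mathcal O[[\hbar]]$ with a bidifferential star product, and the transition maps and $\mathrm{eu}$ are given by differential operators. This is a standard consequence of the Hochschild–Kostant–Rosenberg theorem; see [Ye]. The same formulas therefore define a quantization $\mathscr A'$ of $X^\circ$, with a derivation $\mathrm{eu}$ and a map $p^{-1}\mathscr A\to\mathscr A'$.

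Put $\mathcal E'_r=(\mathscr A'\otimes_{p^{-1}\mathscr A}p^{-1}\mathcal E_r)|_Z$. Since $p$ is flat, the sequences (2) remain exact. It suffices to show that their connecting maps $\beta'_r$ on $Z$ vanish.

We use induction on $r$. Assume $\beta'_j=0$ for $j<r$. Then $H^0(Z,\mathcal E_r')\to H^0(Z,\mathcal E')$ is onto, and $\beta'_r$ kills its kernel. So $\beta'_r$ descends to a map
$$d:H^0(Z,\mathcal E')\to H^1(Z,\mathcal E').$$

**Step 2: two commutation relations.** The operator $\mathrm{eu}$ acts on the pulled-back sequence (2), and on its left-hand term it acts as $\epsilon+r$. Hence
$$[\epsilon,d]=-r\,d. \tag{3}$$

By an *operator* we now mean a section over $Z$ of the pullback of $\mathscr D_1$. Call a vector field on $Z$ *Hamiltonian* if it equals $\{f,\cdot\}|_Z$ for some $f\in\mathcal O(X)$ vanishing on $Z$. We claim that
$$d\text{ commutes with every operator whose symbol is Hamiltonian.} \tag{4}$$

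Indeed, $X$ is Cohen–Macaulay and $X\setminus X^\circ$ has codimension 4, so $H^1(X^\circ,\mathcal O)=0$. Every $f\in\mathcal O(X)$ therefore lifts to a global section $\tilde f$ of $\mathscr A'$. This section acts on (2), so $d$ commutes with $f$. Since $\overline Z$ is normal, $\mathcal O(X)\to\mathcal O(\overline Z)=\mathcal O(Z)$ is onto. Thus $d$ is $\mathcal O(Z)$-linear.

If $f$ vanishes on $Z$, then $\hbar^{-1}\tilde f$ also acts on (2). On $\mathcal E'$ it acts as an operator with symbol $\{f,\cdot\}|_Z$. Any other operator with this symbol differs from it by a function. This proves (4).

In particular, **if the Euler field on $Z$ is Hamiltonian, then (3) and (4) give $d=0$.**

**Step 3: smooth and inner branches.** For a smooth branch, $\overline Z$ is a smooth Lagrangian in the smooth symplectic scheme $X$. So every vector field on $\overline Z$ is Hamiltonian, and $d=0$.

Now let $\widetilde\Sigma=a_2$. The field $\{h',\cdot\}$ is Hamiltonian because $h'\in\mathfrak k$. So is every vector field on the factor $V^\theta$. Comparing Kazhdan gradings, we find that the Euler field on $Z$ equals the Euler field of $C\subset\mathfrak{sl}_3^*$ modulo Hamiltonian fields. For an inner branch, the Euler field of $C$ comes from the centre of $\mathfrak{gl}_2$. It is therefore Hamiltonian, and $d=0$.

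**Step 4: outer branches.** Let $x,y$ be coordinates on $\mathbb C^2$, and let $t$ denote coordinates on $V^\theta$. Pull $\mathcal E'$ back to a bundle $\widetilde{\mathcal E}$ on the $\mu_4$-cover
$$\widetilde Z=\operatorname{Spec}\mathbb C[[x,y,t]]\setminus\{x=y=0\}.$$
The reductive group $\widetilde H=H\times_{SO_3}SL_2$ acts on $\widetilde{\mathcal E}$ and commutes with $\mu_4$.

The line bundle $\det\widetilde{\mathcal E}$ is trivial. By complete reducibility, it has a generator $\eta$ that is semi-invariant under $\widetilde H\times\mu_4$. Every vector field $v$ has a unique lift $\nabla_v$ to an operator that kills $\eta$. This is an invariant flat connection. The global sections of $\widetilde{\mathcal E}$ form a finitely generated $\mathbb C[[x,y,t]]$-module with a flat connection. So they equal $\mathbb C[[x,y,t]]\otimes F$, where $F$ is the space of flat sections.

The preimage $\widetilde T\subset\widetilde H$ of $T$ is a connected torus. It contains $(1,-1)$, which acts as $-1\in\mu_4$. Some element of $\widetilde H$ inverts $\widetilde T$, so $\widetilde T$ fixes $\eta$. Its Lie algebra acts through the operators $\xi_\kappa$. These kill $\eta$, so they are of the form $\nabla_v$. Hence $\widetilde T$ acts trivially on $F$, and so does $-1\in\mu_4$. It follows that
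$$H^0(Z,\mathcal E')=(\mathbb C[[x,y,t]]\otimes F)^{\mu_4}$$
is generated over $\mathcal O(Z)$ by sections $s$ that are homogeneous of **even** degree $n$ in $x,y$.

Put $\vartheta=\nabla_{x\partial_x+y\partial_y}$. The Euler field of $C$ is $\frac14(x\partial_x+y\partial_y)$. So (3), (4) and Step 3 give $[\vartheta,d]=-4r\,d$. Thus $\vartheta s=ns$ and $\vartheta(ds)=(n-4r)\,ds$.

The vector fields of $\mathfrak{sl}_2=\mathfrak{so}_3$ are Hamiltonian. By (4), $d$ commutes with their Casimir operator, which is $(\vartheta+1)^2-1$. If $ds\neq0$, then
$$(n+1)^2=(n+1-4r)^2,\qquad\text{that is,}\qquad n=2r-1 .$$
This is impossible because $n$ is even. Hence $d=0$. ∎

## 6. Checking condition (∗)

**Lemma 7.** *Condition (∗) holds in case (S2) if $K\subset G$, and in case (S3) for every $K$.*

*Proof.* In case (S2), the factor $\mathfrak{sl}_3$ integrates to a $\sigma$-equivariant homomorphism $SL_3\to Q$. It sends $SO_3=SL_3^{\sigma}$ into $Q^\sigma=H$, and the composite $SO_3\to H\to SO_3$ is the identity. This gives (∗).

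In case (S3) we work in the factor $E_7$ and identify roots with coroots. Choose a maximal torus $T_0$ of $Q$ fixed pointwise by $\sigma$. Its centralizer is a Levi subgroup of type $A_3+A_2+A_1$, in which $e'$ is regular. So we can choose a Cartan subalgebra containing $h'$, and simple roots in Bourbaki's numbering, such that $e'=\sum_{i\ne4}e_{\alpha_i}$ and $T_0$ is the image of the cocharacter
$$\varpi_4=4\alpha_1+6\alpha_2+8\alpha_3+12\alpha_4+9\alpha_5+6\alpha_6+3\alpha_7 .$$

The weight 1 space of $\varpi_4$ in $\mathfrak g$ is $\mathbb C^4\otimes\mathbb C^3\otimes\mathbb C^2$. By the Clebsch–Gordan rule it contains a nonzero vector centralizing the triple. So a root of $Q$ takes the value 1 on $\varpi_4$. Hence $Q\cong SO_3$, it acts faithfully on $\widetilde\Sigma$, and $Q^\sigma\supset O_2\supset T_0$. This proves (∗) when $K\subset G$.

For general $K$ it suffices to lift $T_0$ isomorphically to $K$. So it suffices to show that $\varpi_4$ lies in the coroot lattice of $\mathfrak k$. The automorphism $\sigma$ is inner and fixes the regular element $h'+m\varpi_4$ for $m\gg0$. It therefore acts on root spaces through a sign character of the root lattice. This character is $-1$ on $\alpha_i$ for $i\neq4$, so by the displayed formula it is $+1$ on $\varpi_4$.

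The roots $\alpha_1,\alpha_2,\alpha_5,\alpha_7$ are noncompact and strongly orthogonal, so the real rank is at least 4. This excludes the Hermitian form, whose real rank is 3. Thus $\mathfrak k$ has type $A_7$ or $D_6+A_1$. Its root lattice has index 2, so it is the kernel of the sign character and contains $\varpi_4$. ∎

Propositions 5 and 6 and Lemma 7 prove case (d) of the theorem. They also prove case (a) when no slice has type $\chi$. Case (b) is contained in (d), since only (S1) occurs there.

Case (c) is also contained in (d). If $\mathfrak k=\mathfrak{sp}_n$, the Jordan blocks of elements of $\mathfrak p$ have even multiplicities, so (S2) cannot occur. Otherwise $\sigma$ is inner. Then $\sigma\circ\operatorname{Ad}\exp(\pi ih'/2)$ fixes the triple, so it is conjugation by an element of the centralizer $\prod_jGL_{m_j}$ of the triple in $GL_n$. It agrees with $\sigma$ on $\mathfrak q$. Hence $\sigma$ is inner on the factor $\mathfrak{sl}_3$.

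Finally, if $K=G^\sigma$, all the data decompose as products over the $\sigma$-orbits of simple factors. So only one case remains.

## 7. The orbit $A_4+A_3$ in $E_8$, with $K=G^\sigma$

We use two known facts about this orbit.

- It is not even, and the centralizer $Q_e$ of a triple $(e,h,f)$ is connected of type $A_1$ [Ca, §13.1]. Hence $Q_e=SL_2$, with $\exp(\pi ih)=-1$. In particular $\lambda=0$. Also $\kappa=0$, since $K$ is semisimple.
- $J_0$ is the maximal ideal with infinitesimal character $\nu=\rho/5$ [Pr, §3.15], [MM].

**There is at most one bundle.** View $\sigma$ as an element of $G=\operatorname{Aut}\mathfrak g$. For a normal triple, $\sigma\exp(\pi ih/2)$ lies in $Q_e$ and has square $-1$. All such elements of $SL_2$ are conjugate. So all pairs consisting of an involution and a normal triple with $e\in\mathbb O$ are $G$-conjugate.

Therefore $\sigma$ is unique up to conjugacy, and $Y=\mathbb O\cap\mathfrak p$. The group $Q_e^\sigma$ is a torus, so $K_e$ is connected. Hence there is at most one irreducible admissible bundle.

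It now suffices to find, for some involution, a nonzero HC module killed by $J_0$. Its annihilator is then $J_0$ by maximality. So its associated variety has dimension at least $\frac12\dim\mathbb O$ [KL, Theorem 9.11] and meets $\mathbb O$. Proposition 4 then gives a nonzero $M_{\mathcal E}$.

**There is a module.** We adapt the proof of the Cartan–Helgason theorem. Let $\sigma$ be the Chevalley involution, so that $\mathfrak g=\mathfrak k\oplus\mathfrak b$ for a Borel subalgebra $\mathfrak b$. Let $\Lambda$ be the root lattice. Write $\Delta(\gamma)$ and $L(\gamma)$ for the Verma and simple modules of highest weight $\gamma-\rho$. The weight $\nu$ is regular and dominant, so $J_0=\operatorname{Ann}L(\nu)$.

The roots integral for $\nu$ are those of height divisible by 5. They form a system of type $A_4+A_4$. Its simple roots $\beta_1,\dots,\beta_8$ span a sublattice of index 5, so they are independent in $\Lambda/2\Lambda$. Since $\Lambda$ is unimodular, there is a regular dominant $\nu'\in\nu+\Lambda$ for which all the integers $n_i=\langle\nu',\beta_i^\vee\rangle$ are odd. By [GJ],
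$$L(\nu')=\Delta(\nu')\Big/\sum_i\Delta(\nu'-n_i\beta_i).$$

The module $\Delta(\nu')$ is free of rank one over $U(\mathfrak k)$. So it has a unique $\mathfrak k$-invariant functional $\varphi$ with value 1 on the highest weight vector. Let the 2-torsion subgroup of the maximal torus act on the weight space $\nu'-\rho-\gamma$ by the character $\gamma$. This group normalizes $\mathfrak k$, so by uniqueness it fixes $\varphi$. Hence $\varphi$ vanishes on that weight space unless $\gamma\in2\Lambda$.

Since $n_i$ is odd, $\varphi$ kills the highest weight vector of $\Delta(\nu'-n_i\beta_i)$. That vector generates this submodule over $U(\mathfrak k)$, so $\varphi$ kills the submodule. Thus $\varphi$ descends to $L(\nu')$.

By the translation principle [Ja], $L(\nu')$ is a direct summand of $L(\nu)\otimes P$ for some finite-dimensional $G$-module $P$. So $\varphi$ gives a nonzero $\mathfrak k$-map from $P$ to the full dual $L(\nu)^*$.

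Let $\mathfrak g$ act on $L(\nu)^*$ through the anti-involution $\theta$; on $\mathfrak k$ this is the usual dual action. The contravariant form on $L(\nu)$ shows that $\theta(J_0)=J_0$, so $J_0$ kills $L(\nu)^*$. The image of $P$ generates a nonzero $(\mathfrak g,K)$-module killed by $J_0$. This completes the proof of the theorem. ∎

## References

- [BPW] T. Braden, N. Proudfoot, B. Webster, *Quantizations of conical symplectic resolutions I*, Astérisque 384 (2016).
- [Ca] R. Carter, *Finite Groups of Lie Type*, Wiley, 1985.
- [DM] D. Davis, L. Mason-Brown, *Hodge theory, intertwining functors, and the Orbit Method for real reductive groups*, arXiv:2503.14794.
- [FJLS1] B. Fu, D. Juteau, P. Levy, E. Sommers, *Generic singularities of nilpotent orbit closures*, Adv. Math. 305 (2017).
- [FJLS2] B. Fu, D. Juteau, P. Levy, E. Sommers, *Local geometry of special pieces of nilpotent orbits*, arXiv:2308.07398.
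- [GJ] O. Gabber, A. Joseph, *On the Bernstein–Gelfand–Gelfand resolution and the Duflo sum formula*, Compositio Math. 43 (1981), 107–131.
- [Gr] A. Grothendieck, *SGA 2*, Exposé VIII.
- [Ja] J. C. Jantzen, *Moduln mit einem höchsten Gewicht*, Lecture Notes in Math. 750, 1979.
- [Ka] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. Reine Angew. Math. 600 (2006).
- [KL] G. Krause, T. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, revised ed., AMS, 2000.
- [KP1] H. Kraft, C. Procesi, *Minimal singularities in $GL_n$*, Invent. Math. 62 (1981).
- [KP2] H. Kraft, C. Procesi, *On the geometry of conjugacy classes in classical groups*, Comment. Math. Helv. 57 (1982).
- [KR] B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971).
- [KS] M. Kashiwara, P. Schapira, *Deformation quantization modules*, Astérisque 345 (2012).
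- [LeY] N. C. Leung, S. Yu, *Equivariant deformation quantization and coadjoint orbit method*, Duke Math. J. 170 (2021).
- [Lo1] I. Losev, *Deformations of symplectic singularities and orbit method for semisimple Lie algebras*, Selecta Math. 28 (2022).
- [Lo2] I. Losev, *Dimensions of irreducible modules over W-algebras and Goldie ranks*, Invent. Math. 200 (2015).
- [Lo3] I. Losev, *Quantizations of regular functions on nilpotent orbits*, Bull. Inst. Math. Acad. Sin. 13 (2018).
- [LY] I. Losev, S. Yu, *On Harish-Chandra modules over quantizations of nilpotent orbits*, arXiv:2309.11191.
- [MM] L. Mason-Brown, D. Matvieievskyi, *Unipotent ideals for spin and exceptional groups*, arXiv:2109.09124.
- [Na] Y. Namikawa, *Equivalence of symplectic singularities*, Kyoto J. Math. 53 (2013).
- [Pr] A. Premet, *Multiplicity-free primitive ideals associated with rigid nilpotent orbits*, Transform. Groups 19 (2014).
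- [Vo] D. Vogan, *Associated varieties and unipotent representations*, in Harmonic Analysis on Reductive Groups, Progr. Math. 101, 1991.
- [Ye] A. Yekutieli, *Deformations of affine varieties and the Deligne crossed groupoid*, J. Algebra 382 (2013).
- [Yu] S. Yu, *Special unipotent representations and the coadjoint orbit method*, arXiv:2607.20144.
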